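\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[british]{babel}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\set[1]{\left\{#1\right\}}
\newcommand\Z{\mathbb{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\flow{\mathscr{F}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\row}{row}

\newtheoremstyle{numbered}{\topsep}{\topsep}{}{0pt}{\bfseries}{}{5pt}
  {\thmnumber{#2}\thmnote{\normalfont\ \ {\sffamily(#3)}.}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{numbered}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{comm}[thm]{Comment}
\newtheorem{exm}[thm]{Example}

\title{Dimension and complexity of the higher Bruhat orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

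\begin{document}
\maketitle

\begin{abstract}
We prove that, for every fixed $k \geq 3$, the higher Bruhat order $B(n,k)$ has order dimension at least $2^{\Omega(n^{k-2})}$.
This answers in the negative Poliakova's question of whether the dimension is polynomial in $n$.
We also prove that comparing two elements of $B(n,k)$ is NP-complete for every fixed $k \geq 3$; for $k \leq 2$ the order is given by inclusion.
Both results follow from one simulation of Boolean formulas, which is based on reading chains as topological sorts of the flow graph of a signotope.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The higher Bruhat orders $B(n,k)$ were introduced by Manin and Schechtman \cite{MS89} as a generalisation of the weak order on permutations, which is the case $k = 1$.
Kapranov and Voevodsky \cite{KV91} interpreted their elements as $k$-dimensional pasting diagrams in the $n$-cube, see also \cite{Tho02}.
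Ziegler \cite{Zie93} described each element by its \emph{inversion set}, a family of $(k+1)$-element subsets of $\set{1, \ldots, n}$.
In this description, $X \leq Y$ means that $Y$ can be reached from $X$ by adding one inversion at a time, in such a way that every intermediate family is again an inversion set.

When $k = 1$, it is classical that $X \leq Y$ if and only if $X \subseteq Y$, and Felsner and Weil \cite{FW00} proved the same for $k = 2$.
This has three consequences:
\begin{enumerate}
\item the order is \emph{local}, that is, it is determined by the restrictions to subsets of $\set{1, \ldots, n}$ of bounded size;
\item it can be decided in polynomial time;
\item it is an intersection of polynomially many linear orders, that is, its \emph{dimension} in the sense of Dushnik and Miller \cite{DM41} is polynomial in $n$.
\end{enumerate}
For $k = 3$, Ziegler found a pair $X \subseteq Y$ in $B(8,3)$ with $X \not\leq Y$.
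This does not rule out any of the three properties: all of them would still hold if, for each $k$, there were only finitely many minimal examples of this kind.

Two recent articles study the difficulty of these orders.
Poliakova \cite{Pol26} showed that, for fixed $k \geq 3$, the dimension of $B(n,k)$ is at least of order $n^{2k+1}$, and left open whether it has a polynomial upper bound.
Marc \cite{Mar26} showed that computing distances in the undirected graph of flips of $B(n,k)$ is NP-hard for each $k \geq 2$.
Since this includes $k = 2$, it is a different phenomenon from hardness of the order relation, whose complexity, to our knowledge, had not been determined.

In this article we show that all three properties fail for every $k \geq 3$.
Deciding whether $X \leq Y$ is NP-complete, and there are constants $c_k, c'_k > 0$ such that, for large $n$,
\[
  2^{c_k n^{k-2}} \;\leq\; \dim B(n,k) \;\leq\; 2^{c'_k n^k}.
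\]
The upper bound is just the known bound on the number of elements \cite{Bal19}.
The lower bound means, in particular, that any notion of inversion which turns the order into inclusion of sets needs exponentially many inversions.

Our description of chains parallels the treatment of pasting diagrams by Hadzihasanovic and Kessler \cite{HK24}, which builds on work of Steiner \cite{Ste93}.
Its central idea is that, under a suitable acyclicity condition, the decompositions of a diagram into layers are exactly the topological sorts of its \emph{flow graph}.
The strongest of these conditions is preserved by Gray products, so it holds in cubes.
We use this to reprove the known Lemma \ref{lem:acyclic}, by which a chain from $X$ to $Y$ never needs to be constructed step by step.
It is enough to find a diagram of dimension $k+1$ whose flow graph is compatible with $X$ and $Y$, and this is a system of local constraints on signs.
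We show that these systems can express any Boolean formula, and that $X$ and $Y$ can each switch off any of its clauses, independently of one another.

\subsection*{Structure of the article}
In Section \ref{sec:orders} we recall the higher Bruhat orders and express the order relation in terms of flow graphs.
In Section \ref{sec:grids} we construct pairs $X \subseteq Y$ from two arbitrary monotone functions on a grid, and translate $X \leq Y$ into constraints on that grid.
Section \ref{sec:locks} isolates a simpler system of constraints, on signals that travel along rows and columns.
In Section \ref{sec:formulas} we use it to simulate Boolean formulas.
In Section \ref{sec:main} we deduce the main results, Theorem \ref{thm:np} and Theorem \ref{thm:dim}.

\subsection*{Note}
The content of Section \ref{sec:orders} is essentially known from \cite{MS89, Zie93, FW01}; we present it from the point of view of \cite{HK24} in order to fix conventions.
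The use of monotone arrays to describe zonotopal tilings with parallel classes is familiar from \cite{DMB97}.
The last step in the proof of Theorem \ref{thm:dim} is the usual fooling set argument for the equality function.
We do not determine the exact exponent of $n$ in $\log \dim B(n,k)$.

\section{Higher Bruhat orders and flow graphs} \label{sec:orders}

In this section we reduce the order relation to the existence of a sign function.
We write $[n] = \set{1, \ldots, n}$, we call an $r$-element subset of $[n]$ an \emph{$r$-set}, and we identify the signs $+, -$ with $1, -1$.
A sequence is \emph{monotone} if it is non-decreasing or non-increasing.

\begin{dfn}[Packets and consistent families]
The \emph{packet} of an $(r+1)$-set $K = \set{k_1 < \ldots < k_{r+1}}$ is the sequence $(K \setminus k_1, \ldots, K \setminus k_{r+1})$.
A family of $r$-sets is \emph{consistent} if it meets every packet in an initial or a final segment, possibly empty.
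\end{dfn}

\begin{dfn}[Higher Bruhat order]
The elements of $B(n,k)$ are the consistent families of $(k+1)$-sets.
We let $X \leq Y$ if there are consistent families $X = X_0 \subset X_1 \subset \ldots \subset X_m = Y$ with $|X_i \setminus X_{i-1}| = 1$ for all $i$.
\end{dfn}

\noindent
By \cite[Theorem 4.1]{Zie93}, this agrees with the definition of Manin and Schechtman, the empty family is the least element, and the family of all $(k+1)$-sets is the greatest element.

\begin{rmk} \label{rmk:embedding}
A consistent family on $[n]$ is also consistent on $[n+1]$, since it can meet a new packet only in its last term.
All the terms of a chain that ends in $Y$ are contained in $Y$, so this identifies $B(n,k)$ with a subposet of $B(n+1,k)$.
\end{rmk}

\begin{dfn}[Signotopes and their flow graphs]
Let $o$ be a function from $(r+1)$-sets to $\set{+, -}$.
It is a \emph{signotope of rank $r+1$} if it is monotone on the packet of every $(r+2)$-set.
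The \emph{flow graph} $\flow o$ is the directed graph whose vertices are the $r$-sets, and which has, for each $(r+1)$-set $K$ and each $a < b$ in $K$, an edge
\[
  K \setminus a \to K \setminus b \quad \text{if $o(K) = +$}, \qquad
  K \setminus b \to K \setminus a \quad \text{if $o(K) = -$}.
\]
\end{dfn}

\begin{rmk} \label{rmk:tournament}
For each $(r-1)$-set $L$, the graph $\flow o$ induces a tournament on the sets $L \cup a$ with $a \notin L$.
For $a < b < c$, the sets $L \cup a$, $L \cup b$, $L \cup c$ form a cycle exactly when the signs
\[
  o(L \cup \set{b,c}), \quad o(L \cup \set{a,c}), \quad o(L \cup \set{a,b})
\]
alternate.
These occur in this order in the packet of $L \cup \set{a,b,c}$.
Hence $o$ is a signotope if and only if all these tournaments are transitive.
\end{rmk}

\noindent
The following is known, see \cite{Zie93, FW01}.
We derive it from the acyclicity of cubes.

\begin{lem} \label{lem:acyclic}
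The flow graph of a signotope is acyclic.
\end{lem}
\begin{proof}
Consider the Gray product of $n$ arrows.
Its $r$-dimensional elements are the words in $\set{+, -, *}^n$ with $r$ stars.
Replacing a star that has $j$ stars to its left by $(-1)^j$ gives an output face, and replacing it by $-(-1)^j$ gives an input face.
Gray products of acyclic regular directed complexes are acyclic, hence dimension-wise acyclic \cite[Sections 5 and 6]{HK24}.
In particular, there is no cycle of $r$-dimensional elements in which an output face of each is an input face of the next.

Let $o$ be a signotope of rank $r+1$.
To an $r$-set $I$ we assign the word $q(I)$ with stars on $I$ and with
\[
  q(I)_h = -(-1)^{|\set{i \in I \,\mid\, i < h}|} \, o(I \cup h) \qquad \text{for $h \notin I$}.
\]
Fix an $(r-1)$-set $L$, and let $\epsilon_h = (-1)^{|\set{l \in L \,\mid\, l < h}|}$.
By Remark \ref{rmk:tournament}, the relation ``$h \prec a$ if $L \cup h \to L \cup a$'' is a linear order on $[n] \setminus L$.
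Checking the cases $a < h$ and $a > h$, we find that $q(L \cup a)_h$ is $\epsilon_h$ if $h \prec a$, and $-\epsilon_h$ if $a \prec h$.
So if $b$ is the successor of $a$ for $\prec$, the output face of $q(L \cup a)$ at $a$ is the input face of $q(L \cup b)$ at $b$.
Every edge of $\flow o$ can be replaced by a path of such successor steps, so a cycle in $\flow o$ would give a cycle in the cube.
\end{proof}

\begin{dfn}[Compatible signotope]
Let $\tau$ be a function from $r$-sets to $\set{-1, 0, 1}$.
A signotope $o$ of rank $r+1$ is \emph{compatible with $\tau$} if $\tau$ is non-decreasing along the edges of $\flow o$.
Equivalently, $o(K)\tau$ is non-decreasing on the packet of $K$, for every $(r+1)$-set $K$.
\end{dfn}

\begin{prop} \label{prop:criterion}
Let $X \subseteq Y$ be elements of $B(n,k)$, and let $\tau$ be $-1$ on $X$, $0$ on $Y \setminus X$, and $1$ outside $Y$.
Then $X \leq Y$ if and only if there is a signotope of rank $k+2$ compatible with $\tau$.
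\end{prop}
\begin{proof}
Let $o$ be compatible with $\tau$.
By Lemma \ref{lem:acyclic}, we may sort each of the three level sets of $\tau$ topologically.
Listing them in increasing order of $\tau$ gives a topological sort of $\flow o$.
This runs through each packet either forwards or backwards, so its initial segments are consistent.
Both $X$ and $Y$ are among them, hence $X \leq Y$.

Conversely, extend a chain from $X$ to $Y$ to a chain from the least to the greatest element.
This lists the $(k+1)$-sets in such a way that all initial segments are consistent, so it runs through each packet forwards or backwards.
Let $o(K)$ be $+$ in the first case and $-$ in the second.
The list is a topological sort of $\flow o$, so $o$ is a signotope by Remark \ref{rmk:tournament}.
Since $\tau$ is non-decreasing along the list, $o$ is compatible with $\tau$.
\end{proof}

\begin{comm}
The words $q(I)$ are the top-dimensional cells of a pasting diagram in the cube, and the topological sorts used above are its layerings.
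Acyclicity makes it easy to find a layering once the diagram is given.
The difficulty that we will exhibit lies in finding the diagram.
\end{comm}

\section{Parallel classes and grids} \label{sec:grids}

From now on we fix $k \geq 3$ and let $p = k+3$.
We divide $[n]$ into $p$ blocks, and give a fixed sign to each set that meets some block twice.
What remains of Proposition \ref{prop:criterion} is a problem about functions on a $p$-dimensional grid.

\begin{dfn}[Blocks and transversal sets]
Let $Q = Q_1 \times \ldots \times Q_p$ be a product of finite non-empty intervals of $\Z$, and let $n = \sum_l |Q_l|$.
We divide $[n]$ into consecutive \emph{blocks} $V_1 < \ldots < V_p$, and identify $V_l$ with $Q_l$ by the increasing bijection if $l$ is odd, and by the decreasing bijection if $l$ is even.

A subset of $[n]$ is \emph{transversal} if it meets each block at most once.
It is then described by one coordinate $x_l \in Q_l$ for each block that it meets.
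If $K = \set{k_1 < k_2 < \ldots}$ is not transversal, its \emph{index} is the least $j$ such that $k_j$ and $k_{j+1}$ are in the same block, and we let $\varepsilon(K) = (-1)^j$.
\end{dfn}

\begin{dfn}[Alternating function]
A function $\varphi$ from $r$-sets to $\set{-1,0,1}$ is \emph{alternating} if, whenever the $j$-th element of a transversal $r$-set is increased within its block, $\varphi$ does not decrease if $j$ is odd, and does not increase if $j$ is even.
\end{dfn}

\begin{lem} \label{lem:extension}
Let $\varphi$ be an alternating function on $r$-sets which agrees with $\varepsilon$ on non-transversal sets, and let $K$ be a non-transversal $(r+1)$-set.
Then $\varepsilon(K)\varphi$ is non-decreasing on the packet of $K$.
\end{lem}
\begin{proof}
Let $j$ be the index of $K$ and $\varepsilon = \varepsilon(K)$.
The set $K \setminus k_l$ has index $j-1$ if $l < j$, and index $j$ if $l > j+1$.
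So the values of $\varphi$ on the packet are
\[
  (-\varepsilon, \ldots, -\varepsilon, \; w, \; w', \; \varepsilon, \ldots, \varepsilon),
  \qquad w = \varphi(K \setminus k_j), \quad w' = \varphi(K \setminus k_{j+1}).
\]
The set $K \setminus k_j$ is obtained from $K \setminus k_{j+1}$ by increasing its $j$-th element within its block.
If these two sets are not transversal, they have the same index, and $w = w'$.
If they are transversal, then $\varepsilon w \leq \varepsilon w'$ is the condition of being alternating.
\end{proof}

\begin{dfn}[Grid problem]
A \emph{grid problem} is a pair of functions $f, g\colon Q \to \set{-1, 0, 1}$, non-decreasing in each coordinate, such that $f$ does not depend on $x_1, x_2$ and $g$ does not depend on $x_{p-1}, x_p$.
A \emph{solution} is a sequence of functions $o_1, \ldots, o_p\colon Q \to \set{+,-}$ such that
\begin{itemize}
\item[(G1)] $o_i$ does not depend on $x_i$, is non-decreasing in $x_l$ for $l < i$, and is non-increasing in $x_l$ for $l > i$;
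\item[(G2)] for all $x \in Q$, the sequence $(o_1(x), \ldots, o_p(x))$ is monotone;
\item[(G3)] if $f(x) \neq 0$, then $o_1(x) = o_2(x) = -f(x)$, and if $g(x) \neq 0$, then $o_{p-1}(x) = o_p(x) = g(x)$.
\end{itemize}
\end{dfn}

\begin{prop} \label{prop:grid}
Each grid problem $(f,g)$ determines elements $X \subseteq Y$ of $B(n,k)$ such that
\begin{enumerate}
\item $X$ depends only on $f^{-1}(-1)$ and $g^{-1}(-1)$,
\item $Y$ depends only on $f^{-1}(1)$ and $g^{-1}(1)$,
\item $X \leq Y$ if and only if $(f,g)$ has a solution.
\end{enumerate}
\end{prop}
\begin{proof}
A transversal $(k+1)$-set omits exactly two blocks.
We define a function on $(k+1)$-sets by
\[
  \tau(I) = \begin{cases}
    \varepsilon(I) & \text{if $I$ is not transversal}, \\
    f(I) & \text{if $I$ is transversal and omits $V_1, V_2$}, \\
    g(I) & \text{if $I$ is transversal and omits $V_{p-1}, V_p$}, \\
    0 & \text{otherwise},
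  \end{cases}
\]
and let $X = \tau^{-1}(-1)$ and $Y = \tau^{-1}\set{-1, 0}$.
The first two claims are clear.

In the second and third cases, the position in $I$ of its element of $V_l$ has the same parity as $l$, so $\tau$ is alternating.
By Lemma \ref{lem:extension}, it is monotone on the packet of each non-transversal set.
A transversal $(k+2)$-set omits one block $V_i$, and the values of $\tau$ on its packet are
\begin{equation} \label{eq:packets}
  (f, 0, \ldots, 0) \text{ if $i \leq 2$}, \qquad
  (0, \ldots, 0, g) \text{ if $i \geq p-1$}, \qquad
  (0, \ldots, 0) \text{ otherwise}.
\end{equation}
So $\tau$ is monotone on all packets, and $X$ and $Y$ are consistent.

Suppose that $(o_i)$ is a solution.
Define $o$ on $(k+2)$-sets to be $\varepsilon$ on non-transversal sets, and $o_i$ on transversal sets that omit $V_i$.
Condition (G1) says precisely that $o$ is well-defined and alternating.
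Then $o$ is monotone on the packets of non-transversal $p$-sets by Lemma \ref{lem:extension}, and on those of transversal $p$-sets by (G2).
It is compatible with $\tau$ on non-transversal sets by Lemma \ref{lem:extension} applied to $\tau$, and on transversal sets by (G3) and (\ref{eq:packets}).
By Proposition \ref{prop:criterion}, $X \leq Y$.

Conversely, let $o$ be a signotope compatible with $\tau$, and let $o_i$ be its restriction to the transversal sets that omit $V_i$.
Conditions (G2) and (G3) are immediate, so it suffices to prove that $o$ is alternating.
Take two transversal sets that omit $V_i$ and differ only within the block $V_l$.
Let $M$ be their union, $j$ its index, $\varepsilon = \varepsilon(M)$, and let $w, w'$ be the values of $o$ at positions $j, j+1$ of the packet of $M$.
We must exclude $(w, w') = (\varepsilon, -\varepsilon)$.

Choose $h \in [p] \setminus \set{i, l}$ such that $\set{h, i}$ is neither $\set{1,2}$ nor $\set{p-1,p}$, and let $K = M \setminus V_h$.
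On the packet of $K$, the function $\tau$ vanishes on the two transversal terms and on no others, so it is not constant.
By compatibility and Lemma \ref{lem:extension}, $o(K) = \varepsilon(K)$, which is $-\varepsilon$ if $h < l$ and $\varepsilon$ if $h > l$.
So the values of $o$ on the packet of $M$ contain the subsequence $(-\varepsilon, w, w')$ or $(w, w', \varepsilon)$.
Neither is monotone when $(w, w') = (\varepsilon, -\varepsilon)$.
\end{proof}

\begin{exm} \label{exm:ziegler}
Let $k = 3$, let $Q_3 = Q_4 = \set{0,1}$, and let the other four intervals be singletons.
Take $f = 2x_3 - 1$ and $g = 2x_4 - 1$.
By (G2) and (G3), all the $o_i$ are $+$ at $(x_3, x_4) = (0,1)$, and all are $-$ at $(1,0)$.
This contradicts (G1) for $o_3$.
We recover Ziegler's result that $B(8,3)$ is not ordered by inclusion.
\end{exm}

\section{Arrays of locks} \label{sec:locks}

In this section we turn the obstruction of Example \ref{exm:ziegler} into a logical gate.
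We let $d = k-2$, so $d \geq 1$ and $p = d+5$.
We consider triples $(t,s,z)$ of a \emph{column} $t \in \Z^d$, a \emph{row} $s \in \Z$, and an \emph{address} $z \in \Z$.
Columns carry the product order.
We write $e_l$ for unit vectors and $\one = (1, \ldots, 1) \in \Z^d$.

\begin{dfn}[Array of locks]
An \emph{array of locks} assigns a value in $\set{0,1}$ to finitely many pairs $(s,z)$, its \emph{row locks}, and to finitely many pairs $(t,z)$, its \emph{column locks}.
\end{dfn}

\begin{dfn}[State of an array]
A \emph{state} is a pair of functions $R, C\colon \Z^d \times \Z \times \Z \to \set{0,1}$ such that
\begin{itemize}
\item[(S1)] $R(t,s,z)$ is non-decreasing in $t$, and $C(t,s,z)$ is non-decreasing in $s$;
\item[(S2)] $R(t,s,z)$ is equal to the row lock at $(s,z)$, and $C(t,s,z)$ to the column lock at $(t,z)$, whenever these are defined;
\item[(S3)] there is no \emph{conflict}, that is, there are no $t$, $s$ and $z < z'$ such that $R = C = 1$ at $(t,s,z)$ and $R = C = 0$ at $(t,s,z')$.
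\end{itemize}
\end{dfn}

\begin{dfn}[Grid problem of an array] \label{dfn:arraygrid}
We divide $[p]$ into three \emph{groups}
\[
  G_1 = \set{1, \ldots, d+1}, \qquad G_2 = \set{d+2, d+3}, \qquad G_3 = \set{d+4, d+5}.
\]
For $x \in \Z^p$, let $\Sigma_j$ be the sum of the coordinates in $G_j$, and let
\[
  \alpha = -\Sigma_2 - \Sigma_3, \qquad \beta = \Sigma_1 - \Sigma_3, \qquad \gamma = \Sigma_1 + \Sigma_2,
\]
so $\beta = \alpha + \gamma$.
The points with $\Sigma_1 = \Sigma_2 = \Sigma_3 = 0$ are those of the form
\[
  x(t,s,z) = (t_1, \, t_2 - t_1, \, \ldots, \, t_d - t_{d-1}, \, -t_d; \;\; z, -z; \;\; s, -s).
\]
By the same formula, a point with $\Sigma_2 = \Sigma_3 = 0$ determines a pair $(s,z)$, and a point with $\Sigma_1 = \Sigma_2 = 0$ determines a pair $(t,z)$.
Given an array of locks, we let
\begin{align*}
  f(x) & = \begin{cases}
    1 - 2\rho & \text{if $\Sigma_2 = \Sigma_3 = 0$ and $(s,z)$ has a row lock $\rho$}, \\
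    -\sgn \alpha & \text{otherwise},
  \end{cases} \\
  g(x) & = \begin{cases}
    2\rho - 1 & \text{if $\Sigma_1 = \Sigma_2 = 0$ and $(t,z)$ has a column lock $\rho$}, \\
    \sgn \gamma & \text{otherwise}.
  \end{cases}
\end{align*}
The function $f$ depends only on the coordinates in $G_2 \cup G_3$.
Raising one of these by $1$ lowers $\alpha$ by $1$, and $f$ differs from $-\sgn\alpha$ only where $\alpha = 0$, so $f$ is non-decreasing.
Similarly $g$ is a non-decreasing function of the coordinates in $G_1 \cup G_2$.
Thus $(f,g)$ restricts to a grid problem on any box $Q$.
\end{dfn}

\begin{prop} \label{prop:state}
If an array of locks has a state, then its grid problem has a solution on every box $Q$.
\end{prop}
\begin{proof}
We construct a solution on all of $\Z^p$.
Let $E(t,s,z)$ be $1$ if $R = C = 1$ at $(t,s,z_0)$ for some $z_0 \leq z$, and $0$ otherwise.
Then $E$ is non-decreasing in $z$.
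The triple $(R,E,C)$ is never $(1,0,1)$ by definition, and never $(0,1,0)$ by (S3), so it is always monotone.

Call $x$ \emph{critical} if $\alpha = \beta = \gamma = 0$.
For critical $x$, let
\[
  (c_1, c_2, c_3)(x) = \begin{cases}
    (2R-1, \, 2E-1, \, 2C-1)(t,s,z) & \text{if $x = x(t,s,z)$}, \\
    (+,+,+) & \text{otherwise}.
  \end{cases}
\]
For $l < l'$ in the same group, adding $e_l - e_{l'}$ preserves the three sums, and raises $t$, $z$ or $s$ according to the group.
Therefore
\begin{equation} \label{eq:root}
  c_j(x + e_l - e_{l'}) \geq c_j(x) \qquad \text{for $x$ critical and $l < l'$ in $G_j$}.
\end{equation}

Write $(\psi_1, \psi_2, \psi_3) = (\alpha, \beta, \gamma)$ and $(\theta_1, \theta_2, \theta_3) = (\gamma, \gamma, -\alpha)$.
If $i \in G_j$ and $\psi_j(x) = 0$, then $x^{(i)} = x - \theta_j(x) e_i$ is the only critical point on the line $x + \Z e_i$.
For $i \in G_j$, we let
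\[
  o_i(x) = \begin{cases}
    \sgn \psi_j(x) & \text{if $\psi_j(x) \neq 0$}, \\
    c_j(x^{(i)}) & \text{if $\psi_j(x) = 0$}.
  \end{cases}
\]

We check (G1).
The coefficient of $x_l$ in $\psi_j$ is $1$, $0$ or $-1$ according to whether the group of $l$ is before, equal to, or after $G_j$.
So $o_i$ does not depend on $x_i$, and it is monotone in the required direction in each coordinate outside $G_j$.
If $l \in G_j$ and $\psi_j(x) \neq 0$, then $o_i(x + e_l) = o_i(x)$.
If $l \in G_j$ and $\psi_j(x) = 0$, then $(x + e_l)^{(i)} = x^{(i)} + e_l - e_i$, and we conclude by (\ref{eq:root}).

We check (G2).
It holds at critical points, where $(c_1, c_2, c_3)$ is monotone.
It holds when none of $\alpha, \beta, \gamma$ vanishes, because $\beta = \alpha + \gamma$.
Otherwise exactly one $\psi_j$ vanishes, and $\theta = \theta_j(x) \neq 0$.
Then $\psi_{j'}(x) = -\theta$ for $j' < j$, and $\psi_{j'}(x) = \theta$ for $j' > j$.
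Within $G_j$ we have $x^{(i+1)} = x^{(i)} + \theta(e_i - e_{i+1})$.
By (\ref{eq:root}), the whole sequence $(o_i(x))_i$ is non-decreasing if $\theta > 0$, and non-increasing if $\theta < 0$.

We check (G3).
Let $f(x) \neq 0$ and $i \in \set{1,2} \subseteq G_1$.
If $\alpha \neq 0$, then $o_i(x) = \sgn\alpha = -f(x)$.
If $\alpha = 0$, then $x$ determines a pair $(s,z)$ with a row lock $\rho$, and $x^{(i)} = x(t,s,z)$ for some $t$.
By (S2), $o_i(x) = 2\rho - 1 = -f(x)$.
The argument for $g$ and $i \in G_3$ is the same.
\end{proof}

\noindent
In the other direction, the functions $o_i$ within a group need not agree, so a solution need not determine a state.
It does obey three rules of inference, which will be enough.

\begin{dfn}[Unimodal vector]
A vector $\delta \in \Z^d$ is \emph{unimodal} if $0 \leq \delta_1 \leq \ldots \leq \delta_i \geq \ldots \geq \delta_d \geq 0$ for some $i$.
\end{dfn}

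\begin{lem} \label{lem:rules}
Let $(o_i)$ be a solution of the grid problem of an array.
Say that $R^\forall$, respectively $R^\exists$, holds at $(t,s,z)$ if $o_i(x(t,s,z)) = +$ for all, respectively some, $i \in G_1$.
Define $C^\forall$ and $C^\exists$ in the same way from $G_3$.
The following hold whenever the points involved are in $Q$.
\begin{enumerate}
\item A row lock $1$ implies $R^\exists$, and a row lock $0$ excludes $R^\forall$.
A column lock $1$ implies $C^\exists$, and a column lock $0$ excludes $C^\forall$.
\item If $R^\forall$ holds at $(t,s,z)$ and $t' - t$ is unimodal, then $R^\exists$ holds at $(t',s,z)$.
If $C^\forall$ holds at $(t,s,z)$ and $s \leq s'$, then $C^\exists$ holds at $(t,s',z)$.
\item If $R^\exists$ and $C^\exists$ hold at $(t,s,z)$ and $z < z'$, then $R^\forall$ or $C^\forall$ holds at $(t,s,z')$.
\end{enumerate}
\end{lem}
\begin{proof}
The first rule follows from (G3).
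For the second, let $t' - t$ have its peak at $i$.
Passing from $x(t,s,z)$ to $x(t',s,z)$ does not lower any coordinate before the $i$-th, nor raise any coordinate after it, so $o_i$ does not decrease by (G1).
In the same way, $o_{d+4}$ does not decrease with $s$.

For the third, $o_{d+2}$ is $+$ at $x(t,s,z)$ by (G2), hence at $x(t,s,z')$ by (G1).
A monotone sequence of signs with a $+$ in position $d+2$ is $+$ on all earlier positions or on all later positions.
\end{proof}

\section{Simulation of formulas} \label{sec:formulas}

We now encode Boolean formulas in arrays of locks.
A box of side $N$ holds about $N^d$ columns, but only about $N$ rows and addresses.
To use all of the columns, we allow variables that are suitably far apart to share their rows and addresses.

\begin{dfn}[Formula]
A \emph{formula} $\Phi$ is a finite indexed family of clauses, each of which is a non-empty disjunction of literals on distinct variables.
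The same clause may occur several times in the family.
\end{dfn}

\begin{dfn}[Layout]
A \emph{layout} of $\Phi$ assigns a \emph{label} $\ell(v) \in [L]$ to each variable $v$, and pairwise distinct points $u(v), u(\kappa) \in \Z^d$ to the variables $v$ and the members $\kappa$ of $\Phi$, in such a way that
\begin{itemize}
\item[(L1)] if $v$ occurs in $\kappa$, then $u(\kappa) - u(v)$ is unimodal with positive entries;
\item[(L2)] if $v' \neq v$ and $u(v') \leq u(v)$, then $\ell(v') < \ell(v)$;
\item[(L3)] if $v$ occurs in $\kappa$, $u(v') \leq u(\kappa)$, and $\ell(v') = \ell(v)$, then $v' = v$.
\end{itemize}
By (L1) and (L3), the variables of a clause have distinct labels.
We let $\row(v) = 2\ell(v) - 1$ and $\row(\neg v) = 2\ell(v)$, and say that these two rows have label $\ell(v)$.
We always list the literals of a clause in increasing order of their rows.
The \emph{type} of a clause is the set of these rows.

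Let $D$ be one more than the largest number of occurrences of a variable.
The \emph{size} of the layout is
\[
  S = D\,(1 + \max \|u\|_\infty) + L + \sum_T |T|,
\]
where $T$ ranges over the distinct types of clauses.
\end{dfn}

\begin{dfn}[Array of a formula] \label{dfn:formulaarray}
Fix a layout of $\Phi$ and two subfamilies $U, W \subseteq \Phi$.
We call a clause \emph{active} if it belongs to $U \cap W$.

\emph{Addresses.}
Starting from $1$, we allocate consecutive intervals of addresses.
First, for $\ell = L, L-1, \ldots, 1$ in this order, we allocate $a^\ell_0 < a^\ell_1 < a^\ell_2$.
Then, for each type $T$ with $q$ elements, we allocate $y^T_1 < \ldots < y^T_{q+1}$.
For a variable $v$ of label $\ell$, we let $a(v) = a^\ell_1$ and $a(\neg v) = a^\ell_2$.

\emph{Row locks.}
For each $\ell$, we put a lock $1$ at
\[
  (2\ell - 1, \, a^\ell_0), \qquad (2\ell - 1, \, a^\ell_2), \qquad (2\ell, \, a^\ell_1).
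\]
For each type $T = \set{s_1 < \ldots < s_q}$ and each $i \in [q]$, we put a lock $0$ at $(s_i, y^T_{i+1})$.

\emph{Column locks.}
We use columns of three kinds.
\begin{enumerate}
\item The \emph{choice column} of a variable $v$ of label $\ell$ is $Du(v)$.
It has a lock $1$ at $a^\ell_0$ and a lock $0$ at $a^\ell_2$.
\item Number the occurrences of $v$ from $1$, with the occurrences of $\neg v$ first.
The \emph{copy column} of the $\nu$-th occurrence is $Du(v) + \nu\one$.
If the occurrence is the $i$-th literal $\lambda$ of a clause of type $T$, the column has a lock $1$ at $a(\lambda)$ and a lock $0$ at $y^T_i$.
\item The \emph{test column} of a clause $\kappa$ of type $T$ with $q$ literals is $Du(\kappa)$.
It has a lock $1$ at $y^T_1$ if $\kappa \in W$, and a lock $0$ at $y^T_{q+1}$ if $\kappa \in U$.
\end{enumerate}
Columns of the first two kinds \emph{belong to} $v$, and those of the third kind belong to $\kappa$.
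\end{dfn}

\begin{rmk} \label{rmk:floor}
If a column $t$ belongs to a variable or clause $\xi$, then $u(\xi) = \lfloor t/D \rfloor$ coordinate-wise.
So the columns listed above are distinct.
Moreover, if $t' \leq t$ belong to $\xi'$ and $\xi$, then $u(\xi') \leq u(\xi)$.
All the points $x(t,s,z)$ formed from the columns, rows and addresses that we use lie in the box $Q = [-3S, 3S]^p$.
\end{rmk}

\begin{lem} \label{lem:soundness}
If the grid problem of this array has a solution on $Q$, then the active clauses are simultaneously satisfiable.
\end{lem}
\begin{proof}
We use the rules of Lemma \ref{lem:rules} throughout.
Let $t$ be the choice column of a variable $v$ of label $\ell$.
Both $R^\exists$ and $C^\exists$ hold at $(t, 2\ell-1, a^\ell_0)$, so $R^\forall$ or $C^\forall$ holds at $(t, 2\ell-1, a^\ell_1)$.
In the second case, both $C^\exists$ and $R^\exists$ hold at $(t, 2\ell, a^\ell_1)$, and the column lock at $a^\ell_2$ forces $R^\forall$ at $(t, 2\ell, a^\ell_2)$.
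In either case there is a literal $\lambda \in \set{v, \neg v}$ such that $R^\forall$ holds at $(t, \row(\lambda), a(\lambda))$.
Choose one such literal for each variable and declare it \emph{false}.
This defines an assignment.

Suppose that an active clause $\kappa = \lambda_1 \vee \ldots \vee \lambda_q$ of type $T = \set{s_1 < \ldots < s_q}$ has only false literals, and write $y_i = y^T_i$.
Let $t_i$ be the copy column of its $i$-th literal, and $t$ its test column.
Since $\nu\one$ is unimodal, $R^\exists$ holds at $(t_i, s_i, a(\lambda_i))$.
The two locks of $t_i$ then force $R^\forall$ at $(t_i, s_i, y_i)$.
By (L1) and $\nu < D$, the vector $t - t_i$ is unimodal, so $R^\exists$ holds at $(t, s_i, y_i)$ for every $i$.

Since $\kappa \in W$, $C^\exists$ holds at $(t, s_1, y_1)$.
If $C^\exists$ holds at $(t, s_i, y_i)$, then the row lock at $(s_i, y_{i+1})$ forces $C^\forall$ at $(t, s_i, y_{i+1})$, hence $C^\exists$ at $(t, s_{i+1}, y_{i+1})$ when $i < q$.
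By induction, $C^\forall$ holds at $(t, s_q, y_{q+1})$.
Since $\kappa \in U$, this is excluded by a column lock.
\end{proof}

\begin{lem} \label{lem:completeness}
If the active clauses are simultaneously satisfiable, then the array has a state.
\end{lem}
\begin{proof}
Fix an assignment that satisfies the active clauses.
We let each column \emph{write} a set of pairs $(s,z)$, as follows.
\begin{enumerate}
\item The choice column of $v$ writes $(\row(\lambda), a(\lambda))$, where $\lambda \in \set{v, \neg v}$ is the false literal.
\item The copy column of an occurrence of $\lambda$, with its lock $0$ at $y$, writes $(\row(\neg\lambda), y)$.
If $\lambda$ is false, it also writes $(\row(\lambda), y)$.
\item Let $\lambda_1 \vee \ldots \vee \lambda_q$ be an active clause of type $T$, and let $\lambda_h$ be its first true literal.
Its test column writes $(s, y^T_i)$ for all $h < i \leq q+1$ and all $s$ in
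\begin{equation} \label{eq:rows}
  \set{\row(\lambda_j) \mid j < h} \cup \set{\row(\neg\lambda_j) \mid j \leq h}.
\end{equation}
\end{enumerate}
Other columns write nothing.
We let $R(t,s,z) = 1$ if and only if $(s,z)$ has a row lock $1$ or is written by a column $t' \leq t$.

This is non-decreasing in $t$.
To see that it respects the row locks, consider a lock $0$ at $(s_i, y^T_{i+1})$.
A copy column writes at the address $y^T_{i+1}$ only in rows with the same label as $s_{i+1}$.
A test column of type $T$ writes in the row $s_i$ only if $i < h$, and then only at addresses after $y^T_h$.
So the locked pair is never written.

It remains to define $C(t,-,-)$ for each column $t$ separately, so that it is non-decreasing in $s$, respects the locks of $t$, and has no conflict.
A column with at most one lock can be given a constant value, which creates no conflict.
This leaves the choice columns, the copy columns, and the test columns of active clauses.

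Suppose first that $t$ belongs to a variable $v$ of label $\ell$.
Consider a column $t' \leq t$ that belongs to another variable or to a clause.
By Remark \ref{rmk:floor} and (L1), it writes only in the rows of variables $v' \neq v$ with $u(v') \leq u(v)$.
By (L2), we obtain the following.
\begin{itemize}
\item[$(\dagger)$] The only columns $t' \leq t$ that write in rows of label at least $\ell$ are those that belong to $v$.
\end{itemize}

\emph{Choice columns.}
Let $c = 1$ if $v$ is true, and $c = 0$ otherwise.
In every row, we let $C$ be $(1, c, 0)$ on the interval $(a^\ell_0, a^\ell_1, a^\ell_2)$, $0$ before it, and $1$ after it.
Both addresses of a conflict must then lie in this interval.
By $(\dagger)$, the values of $R$ on the interval are $(1, 1-c, 1)$ in row $2\ell-1$, $(0,1,c)$ in row $2\ell$, and $(0,0,0)$ in all other rows.
None of these has a conflict with $(1,c,0)$.

\emph{Copy columns.}
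Let $t$ correspond to an occurrence of $\lambda$, with its locks at $a = a(\lambda)$ and $y$.
Let $s_0$ be the first row with $R(t, s_0, a) = 1$.
It exists because of the row lock at $(\row(\neg\lambda), a)$, and it is either $2\ell - 1$ or $2\ell$.
For $s < s_0$, we let $C$ be $1$ only at $a$, which creates no conflict.
For $s \geq s_0$, we let $C$ be $1$ exactly at the addresses $z \geq a$ other than $y$.
A conflict in a row $s \geq s_0$ then requires $R$ to be $1$ somewhere in $[a, y)$ and $0$ at $y$.
We exclude this in each row.
\begin{itemize}
\item In a row $s > 2\ell$, by $(\dagger)$, $R$ is $1$ only at row locks.
These lie before $a$, because larger labels were allocated earlier addresses.
\item In the row of $\neg\lambda$, and in the row of $\lambda$ if $\lambda$ is false, $R$ is $1$ at $y$.
\item If $\lambda = v$ is true, then $R(t, 2\ell-1, a) = 0$ by $(\dagger)$, so the row of $\lambda$ comes before $s_0$.
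\item If $\lambda = \neg v$ is true, then the columns of $v$ up to $t$ are its choice column and copy columns for $\neg v$.
They write only in row $2\ell-1$.
By $(\dagger)$, in the row of $\lambda$ the function $R$ is $1$ only at $a^\ell_1 < a$.
\end{itemize}

\emph{Test columns.}
Let $t$ belong to an active clause $\kappa$ of type $T$, with first true literal $\lambda_h$, and write $y_i = y^T_i$.
In every row, we let $C$ be $0$ before $y_1$, $1$ on $y_1, \ldots, y_h$, $0$ on $y_{h+1}, \ldots, y_{q+1}$, and $1$ after $y_{q+1}$.
A conflict requires a row in which $R$ is $1$ at some $y_i$ with $i \leq h$, and $0$ at some $y_i$ with $i > h$.

A column $t' \leq t$ that writes at one of the $y_i$ is a copy column or a test column for a clause of type $T$.
The variables $v'$ that it involves satisfy $u(v') \leq u(\kappa)$, so by (L3) they are the corresponding variables of $\kappa$.
Their signs are determined by $T$.
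Hence $t'$ writes the same pairs as the corresponding column for $\kappa$.
It follows that the rows in which $R$ is $1$ at some $y_i$ with $i \leq h$ are those in (\ref{eq:rows}).
In these rows $t$ itself writes at all the $y_i$ with $i > h$, so there is no conflict.
\end{proof}

\begin{thm} \label{thm:simulation}
Let $k \geq 3$, let $\Phi$ be a formula with a layout of size $S$ in $\Z^{k-2}$, and let $n = (k+3)(6S+1)$.
There are elements $X_U$ and $Y_W$ of $B(n,k)$, indexed by subfamilies $U, W \subseteq \Phi$, such that $X_U \subseteq Y_W$ for all $U$ and $W$, and
\[
  X_U \leq Y_W \quad \text{if and only if} \quad U \cap W \text{ is satisfiable}.
\]
For fixed $k$, they can be computed in time polynomial in $S$ and the length of $\Phi$.
\end{thm}
\begin{proof}
Apply Proposition \ref{prop:grid} to the grid problem of the array \ref{dfn:formulaarray} on $Q = [-3S, 3S]^p$.
The function $f$ depends on neither $U$ nor $W$.
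The set $g^{-1}(-1)$ is determined by the column locks $0$, which do not depend on $W$, and $g^{-1}(1)$ is determined by the column locks $1$, which do not depend on $U$.
So we may call the resulting pair $X_U \subseteq Y_W$.

If $X_U \leq Y_W$, then $U \cap W$ is satisfiable by Lemma \ref{lem:soundness}.
The converse follows from Lemma \ref{lem:completeness} and Proposition \ref{prop:state}.
Finally, membership of each of the $\binom{n}{k+1}$ sets in $X_U$ and $Y_W$ can be read off from the definitions.
\end{proof}

\section{Complexity and dimension} \label{sec:main}

We apply Theorem \ref{thm:simulation} to two layouts.
In the first, an arbitrary formula is placed along a line.
In the second, one long chain of implications fills a grid.

\begin{thm} \label{thm:np}
Fix $k \geq 3$.
It is NP-complete to decide, given $n$ and the inversion sets of $X, Y \in B(n,k)$, whether $X \leq Y$.
\end{thm}
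\begin{proof}
A chain from $X$ to $Y$ is specified by an ordering of $Y \setminus X$, and can be checked in polynomial time, so the problem is in NP.

Let $\Phi$ be an instance of SAT, with variables $v_1, \ldots, v_L$ and clauses $\kappa_1, \ldots, \kappa_m$.
Then $\ell(v_i) = i$, $u(v_i) = i\one$ and $u(\kappa_j) = (L+j)\one$ define a layout, whose size is polynomial in the length of $\Phi$.
By Theorem \ref{thm:simulation}, $X_\Phi \leq Y_\Phi$ if and only if $\Phi$ is satisfiable.
\end{proof}

\begin{rmk}
For $k \leq 2$, the problem is solvable in polynomial time by \cite{FW00}, so this determines its complexity for every fixed $k$.
\end{rmk}

\begin{dfn}[Dimension of a poset]
The \emph{dimension} $\dim P$ of a finite poset $P$ is the least number of linear orders whose intersection is the order of $P$.
\end{dfn}

\noindent
We will use the standard facts that $\dim P \leq |P|$, that the dimension of a subposet is at most that of the poset, and that the dimension of a product is at most the sum of the dimensions of its factors.
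The following argument goes back to \cite{DM41}.

\begin{lem} \label{lem:standard}
Let $(X_i, Y_i)_{i \in I}$ be pairs of elements of a finite poset $P$ such that $X_i \leq Y_j$ if and only if $i \neq j$.
Then $\dim P \geq |I|$.
\end{lem}
\begin{proof}
Write the order of $P$ as an intersection of linear orders.
For each $i$, one of them has $Y_i \prec X_i$.
The same order cannot serve for two indices $i \neq j$, since then $Y_i \prec X_i \preceq Y_j \prec X_j \preceq Y_i$.
\end{proof}

\begin{thm} \label{thm:dim}
For each $k \geq 3$ there is $c_k > 0$ such that, for all large enough $n$,
\[
  \dim B(n,k) \geq 2^{c_k n^{k-2}}.
\]
\end{thm}
\begin{proof}
Let $d = k-2$, $m \geq 2$, and $M = m^d$.
List the points of $[m]^d$ as $w_1, \ldots, w_M$, in such a way that consecutive points differ by some $\pm e_j$.
Such a list exists by induction on $d$, traversing consecutive layers in opposite directions.
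Take a variable $v_w$ for each point $w$, and consider the $M+1$ clauses
\[
  v_{w_1}, \qquad \neg v_{w_i} \vee v_{w_{i+1}} \quad (1 \leq i < M), \qquad \neg v_{w_M}.
\]
They are not simultaneously satisfiable.
If any one is removed, the others are satisfied by making an initial segment of the list true and the rest false.
Let $\Phi$ consist of two copies of each of these clauses, so each variable occurs four times and $D = 5$.

We define a layout.
Let $\Lambda\colon \Z^d \to \Z$ be the linear map with $\Lambda(e_j) = d + j$, and let
\[
  \ell(v_w) = \Lambda(w), \qquad u(v_w) = 5w.
\]
Each clause $\kappa$ involves a variable $v_w$, and at most one other, of the form $v_{w - e_j}$.
We let $u(\kappa) = 5w + \nu\one$, choosing different values $\nu \in \set{1,2,3,4}$ for the clauses that have the same $w$.

All these points are distinct.
Condition (L1) holds because $\nu\one$ and $\nu\one + 5e_j$ are unimodal, and (L2) holds because $\Lambda$ has positive coefficients.
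For (L3), suppose that $u(v_{w'}) \leq 5w + \nu\one$, so $w - w'$ has non-negative entries.
If these sum to $2$ or more, then $\Lambda(w - w') > 2d$.
Hence $\Lambda(w - w') = 0$ implies $w' = w$, and $\Lambda(w - w') = d+j$ implies $w' = w - e_j$, as required.

The labels are at most $L = 2d^2 m$.
Each type consists of one or two rows, whose labels differ by at most $2d$, so there are $O(m)$ types.
Thus the layout has size $O(m)$, and Theorem \ref{thm:simulation} applies with $n = O(m)$, where the constants depend only on $k$.

For $\sigma \in \set{0,1}^{M+1}$, let $\Phi_\sigma \subseteq \Phi$ consist of the copy number $\sigma_i$ of the $i$-th clause, for each $i$.
The intersection $\Phi_\sigma \cap \Phi_{\sigma'}$ contains a copy of the $i$-th clause exactly when $\sigma_i = \sigma'_i$.
Therefore
\[
  X_{\Phi_\sigma} \leq Y_{\Phi_{\sigma'}} \quad \text{if and only if} \quad \sigma \neq \sigma'.
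\]
By Lemma \ref{lem:standard}, $\dim B(n,k) \geq 2^{m^d + 1}$.
By Remark \ref{rmk:embedding}, the same bound holds for all larger $n$, and the statement follows.
\end{proof}

\noindent
Finally, we show that there is no finite list of obstructions like Example \ref{exm:ziegler}.
The \emph{restriction} of $X \in B(n,k)$ to a $q$-set $V$ is the family of members of $X$ that are contained in $V$.
This defines an order-preserving map $B(n,k) \to B(q,k)$.

\begin{cor}
For all $k \geq 3$ and $q > k$, there exist $n$ and $X, Y \in B(n,k)$ with $X \not\leq Y$, such that the restriction of $X$ is below the restriction of $Y$ on every $q$-set, and $n \geq q$.
\end{cor}
\begin{proof}
Otherwise, for all $n \geq q$, the restrictions would embed $B(n,k)$ into a product of $\binom{n}{q}$ copies of $B(q,k)$.
Then $\dim B(n,k) = O(n^q)$, contradicting Theorem \ref{thm:dim}.
\end{proof}

\begin{comm}
For fixed $k \geq 2$, the poset $B(n,k)$ has $2^{O(n^k)}$ elements \cite{Bal19}.
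So, for $k \geq 3$, the logarithm of its dimension lies between constant multiples of $n^{k-2}$ and $n^k$.
We do not know whether either exponent is sharp.
\end{comm}

\end{document}
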